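\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Exponential mixing for countable Markov partitions\\
from the widths of rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Jakobson and Simonelli proved exponential decay of correlations and the Central
Limit Theorem for a class of hyperbolic attractors with countable Markov
partitions and unbounded derivatives. We give a short elementary proof which
works with the original partition. It compares the widths of Markov rectangles
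along nearby unstable curves and ends with a renewal inequality. Two of their
hypotheses, strong contraction and bounded initial variation, are not needed.
\end{abstract}

\section{Introduction}

An expanding interval map with countably many full branches and bounded
distortion has an absolutely continuous invariant measure. This is the Folklore
Theorem, see \cite{Renyi}, \cite{Adler}. Jakobson and Newhouse \cite{JN} proved
its analogue for piecewise hyperbolic maps $F$ of a square. Their distortion
condition D1 allows second derivatives as large as the square of the first
derivatives.

Under D1, the variation of the potential $-\log D^uF$ along a stable arc is
controlled only when the arc is short compared with the width of the Markov
rectangle containing it. As these widths tend to zero, the usual H\"older theory
does not apply. Jakobson \cite{J1}, \cite{J2} obtained exponential decay of
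correlations under stronger conditions which make the potential H\"older.
Recently Fakhari, Hedyehloo and Soufi \cite{FHS} obtained it by means of
anisotropic Banach spaces, for maps with uniformly bounded second derivatives.

The closest result, and the one we reprove, is due to Jakobson and Simonelli
\cite{JS}. They keep D1 and add two conditions, H5 and BIV. They prove that the
potential is H\"older on certain Cantor sets, build a new Markov partition and a
tower from these sets, and estimate return times, the Gurevich pressure and the
discriminant. Then they apply the spectral gap theorem of Cyr and Sarig \cite{CS}
and the reduction arguments of Young \cite{Young}.

The idea of the present proof is to compare lengths instead of derivatives. If
two unstable curves are at distance $d$, then any Markov rectangle cuts from them
arcs whose widths differ by $O(d)$, simply because its sides are transversal to
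the curves. Together with bounded distortion along each single curve, this shows
that \emph{on average} the next symbol of an itinerary depends exponentially
little on the remote past. That is enough for exponential mixing. We need no
regularity of the potential or of the stable holonomy, no inducing, and no
spectral theory.

Several ingredients are borrowed. Lemma \ref{dist} is in substance the distortion
estimate of \cite{JN}; we include a proof. Curves carrying regular densities are
the standard pairs of Chernov and Dolgopyat, see \cite{CZ}. Ratios of lengths of
nested cylinders are the scaling ratios of Sullivan \cite{Sullivan}, and the
comparison of small pieces of nearby transversals goes back to the proof of
absolute continuity in \cite{AS}. Proposition \ref{memory} is a variant, with an
averaged hypothesis, of the renewal argument for chains with complete connections
\cite{DF}, \cite{Harris}, \cite{BFG}, \cite{GT}. The Central Limit Theorem is
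derived by the methods of Gordin \cite{Gordin} and Liv\v{s}ic \cite{Livsic}.

\section{The model and the results}

\begin{enumerate}

\item \textbf{The maps.}

Let $Q=[0,1]^2$, with the maximum norm, and fix $0<\alpha<1$. An \emph{unstable
curve} is the graph in $Q$ of a $C^1$ function $y(x)$, $0\le x\le1$, with
$|y'|\le\alpha$. \emph{Stable curves} $x(y)$ are defined symmetrically.

For $i\in\N=\{1,2,\ldots\}$ we are given a closed full height rectangle $E_i$,
whose lateral sides are stable curves, and a $C^2$ diffeomorphism
$f_i=(f_{i1},f_{i2})$ defined near $E_i$. It maps $E_i$ onto a strip
$S_i\subset Q$ bounded by two unstable curves, and the lateral sides of $E_i$
into those of $Q$. We put $F=f_i$ on $E_i$ with its lateral sides removed.

\item \textbf{Geometric conditions.}

Let $\delta_z(E_i)$ be the length of the horizontal section of $E_i$ at the
height of $z$.
\begin{enumerate}
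\item[G1.] The $E_i$ have disjoint interiors, and so do the $S_i$.
\item[G2.] The $E_i$ cover $Q$ up to a set of Lebesgue measure zero.
\item[G3.] $\tilde C^{-1}a^i\le\delta_z(E_i)\le\tilde Cb^i$ for all $i$ and $z$,
where $0<a\le b<1$ and $\tilde C\ge1$.
\end{enumerate}

\item \textbf{Hyperbolicity conditions.}

Write $J=|\det DF|$. For some $K_0>1$ every branch satisfies
\begin{enumerate}
\item[H1.] $|F_{2x}|+\alpha|F_{2y}|+\alpha^2|F_{1y}|\le\alpha|F_{1x}|$,
\item[H2.] $|F_{1x}|-\alpha|F_{1y}|\ge K_0$,
\item[H3.] $|F_{1y}|+\alpha|F_{2y}|+\alpha^2|F_{2x}|\le\alpha|F_{1x}|$,
\item[H4.] $|F_{1x}|-\alpha|F_{2x}|\ge JK_0$.
\end{enumerate}
For a string $w=i_0\ldots i_{n-1}$ of length $|w|=n$ put
\[
f_w=f_{i_{n-1}}\circ\cdots\circ f_{i_0},\qquad
E_w=E_{i_0}\cap f_{i_0}^{-1}E_{i_1\ldots i_{n-1}},\qquad S_w=f_w(E_w).
\]
For the empty string $E_w=S_w=Q$. We use the usual geometry of a horseshoe, as
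recorded in \cite[Section 2]{JN}.

\begin{Prop}\label{geom}
\emph{(a)} $Df_i$ preserves the cone $K^u=\{|v_2|\le\alpha|v_1|\}$, and
$Df_i^{-1}$ preserves the cone $K^s=\{|v_1|\le\alpha|v_2|\}$. Each expands the
vectors of its cone by at least $K_0$.

\emph{(b)} $E_w$ is the region between two stable curves, and $S_w$ is the region
between two unstable curves. If $\Gamma$ is an unstable curve, so is
$f_w(\Gamma\cap E_w)$.

\emph{(c)} The stable manifolds $\bigcap_kE_{i_0\ldots i_k}$ are stable curves,
and the unstable manifolds $\bigcap_kS_{i_{-k}\ldots i_{-1}}$ are unstable
curves.
\end{Prop}
The attractor $\Lambda$ is the union of the unstable manifolds.

\item \textbf{Distortion condition.}

Let $|D^2f_i(z)|$ be the largest modulus of a second partial derivative of
$f_{i1}$ or $f_{i2}$ at $z$.
\begin{enumerate}
\item[D1.] $|D^2f_i(z)|\,\delta_z(E_i)\le C_0|f_{i1x}(z)|$ for all $i$ and all
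$z\in E_i$.
\end{enumerate}

\item \textbf{The SRB measure.}

As in \cite{JS}, the measure under study is defined by the following result.

\begin{theorem}[{\cite[Theorem 3.1]{JN}}]\label{SRB}
Under G1--G3, H1--H4 and D1 there is an invariant probability measure $\mu$ such
that Lebesgue almost every $z\in Q$ has an infinite forward orbit and
$\frac1n\sum_{k<n}\phi(F^kz)\to\int\phi\,d\mu$ for all continuous $\phi$.
\end{theorem}
We use no other property of $\mu$. The proof below constructs an exponentially
mixing measure, and Theorem \ref{SRB} identifies it with $\mu$.

\item \textbf{Main theorems.}

For $0<\gamma\le1$ let $\mathcal H_\gamma$ be the space of $\gamma$-H\"older
functions on $Q$, with its usual norm $\|\cdot\|_\gamma$. Write
$\Cov(\phi,\psi)=\int\phi\psi\,d\mu-\int\phi\,d\mu\int\psi\,d\mu$. Let
$\mathcal S$ be the $\sigma$-algebra generated by the sets $F^{-j}E_i$, $j\ge0$.
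The dependence of $\psi$ on the stable direction is measured by
\[
\epsilon_k(\psi)=
\big\|\psi\circ F^k-\Ex(\psi\circ F^k\mid\mathcal S)\big\|_{L^1(\mu)}.
\]

\begin{theorem}[Exponential decay of correlations]\label{main}
Assume G1--G3, H1--H4 and D1. For each $\gamma$ there are $C$ and $0<\eta<1$ such
that for all $\phi\in\mathcal H_\gamma$, $\psi\in L^\infty(\mu)$ and $n\ge0$
\begin{equation}\label{decay}
|\Cov(\phi,\psi\circ F^n)|\le
C\|\phi\|_\gamma\big(\|\psi\|_\infty\,\eta^n
+\epsilon_{\lfloor n/3\rfloor}(\psi)\big).
\end{equation}
If $\psi$ is bounded, measurable and uniformly $\gamma$-H\"older along stable
manifolds, then
\[
|\Cov(\phi,\psi\circ F^n)|\le C(\phi,\psi)\,\eta^n .
\]
This includes all $\psi\in\mathcal H_\gamma$ and all bounded measurable functions
of the forward itinerary.
\end{theorem}

\begin{theorem}[Central Limit Theorem]\label{CLT}
Under the same assumptions, let $\phi\in\mathcal H_\gamma$ and
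$\int\phi\,d\mu=0$. Then $n^{-1/2}\sum_{k<n}\phi\circ F^k$ converges in
distribution, with respect to $\mu$, to a centered normal law. Its variance is
positive unless $\phi=u-u\circ F$ on $\Lambda$, wherever $F$ is defined, for some
$u\in\mathcal H_\gamma$.
\end{theorem}

The corresponding theorems of \cite{JS} assume in addition that the oscillation
of $\log|f_{i1x}|$ on $E_i$ is bounded uniformly in $i$ (condition BIV), and that
$|Df_i^{-1}v|\ge a_1^{-i}|v|$ on $K^s$ for some $0<a_1<a$ (condition H5).

\begin{Rem}
In \cite{JS} the bound $C(\phi,\psi)\eta^n$ is stated for $\psi\in L^\infty(\mu)$
without qualification. The argument there concerns bounded functions of one-sided
sequences and, through \cite{Young}, H\"older functions on $Q$. Theorem
\ref{main} contains both cases. For arbitrary bounded $\psi$ the bound is false,
so the last term of (\ref{decay}) cannot be omitted.

Indeed, take $E_i=[2^{-i},2^{1-i}]\times[0,1]$ and
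$f_i(x,y)=(2^ix-1,\,4^{-i}(y+1))$. All conditions hold, including H5 and BIV. The
map $F$ is injective, and under $\mu$ the symbols of the two-sided itinerary are
independent, with probabilities $2^{-i}$. For $\phi(x,y)=x$ the covariance
$\Cov(\phi,1_{E_1}\circ F^j)$ equals $3^{-j}/8$ if $j\ge0$ and vanishes if $j<0$.
So the bounded function $\psi=\sum_{k\ge1}k^{-2}\,1_{E_1}\circ F^{-k}$ satisfies
$\Cov(\phi,\psi\circ F^n)\ge1/(8n^2)$ for all $n\ge1$.
\end{Rem}

\end{enumerate}

\section{Widths of rectangles in the phase space}

Below $C$ denotes various constants which do not depend on points, strings or
numbers of iterates.

\begin{enumerate}

\item \textbf{Transversality.}

A stable curve through $z$ and an unstable curve through $z'$ meet at a single
point $z''$. Comparing $y$-coordinates gives $|z''-z|\le|z-z'|+\alpha|z''-z'|$.
Comparing $x$-coordinates gives the same inequality with $z$ and $z'$ exchanged.
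Hence
\begin{equation}\label{trans}
\max\big(|z''-z|,\,|z''-z'|\big)\le\frac{|z-z'|}{1-\alpha}.
\end{equation}
By Proposition \ref{geom}, horizontal sections of $E_w$ and vertical sections of
$S_w$ have length at most $K_0^{-|w|}$. So by (\ref{trans})
\begin{equation}\label{diam}
\operatorname{diam}(S_w\cap E_v)\le CK_0^{-k}\qquad\text{if }|w|=|v|=k.
\end{equation}

\item \textbf{Images of one horizontal segment.}

By Fubini's theorem we can fix a segment $\ell=[0,1]\times\{y_0\}$ on which the
conclusion of Theorem \ref{SRB} holds almost everywhere. Let $p(w)>0$ be the
length of $\ell\cap E_w$, and put
\[
p(v|w)=p(wv)/p(w).
\]
Almost every point of $\ell$ has a unique infinite itinerary, so
$\sum_{|v|=m}p(v|w)=1$.

The map $f_w$ takes $\ell\cap E_w$ onto an unstable curve $\Gamma_w$, which we
parametrize by $x\in[0,1]$. It takes normalized length on $\ell\cap E_w$ to a
probability measure $\rho_w(x)\,dx$. Let $I_w(v)$ be the projection of
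$\Gamma_w\cap E_v$ to the $x$-axis, and let $\lambda_w(v)$ be the length of this
interval. Then
\begin{equation}\label{pI}
p(v|w)=\int_{I_w(v)}\rho_w\,dx .
\end{equation}
As $\rho_w>0$, the intervals $I_w(vi)$, $i\in\N$, partition $I_w(v)$ up to a null
set.

\item \textbf{Distortion along one curve.}

\begin{Lem}\label{dist}
There are constants $L$ and $C_1$ such that for all strings $w$ and
$v=i_1\ldots i_m$
\[
|(\log\rho_w)'|\le L,\qquad e^{-L}\le\rho_w\le e^L,\qquad
\lambda_w(v)\le\prod_{j=1}^m\min\big(K_0^{-1},\,C_1b^{i_j}\big).
\]
Moreover $q(v):=\inf_wp(v|w)>0$.
\end{Lem}

\begin{proof}
(a) On the horizontal section of $E_i$ through $z$, the function $\log|f_{i1x}|$
varies by at most $C_0$, by D1. Since $f_{i1}$ maps this section onto $[0,1]$, we
get $|f_{i1x}(z)|\,\delta_z(E_i)\ge e^{-C_0}$.

Along an unstable curve $y(x)$ let
$A=\frac{d}{dx}f_{i1}(x,y(x))=f_{i1x}+y'f_{i1y}$. By H3 we have
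$|f_{i1y}|\le\alpha|f_{i1x}|$, so $|A|\ge(1-\alpha^2)|f_{i1x}|$. With H2, G3 and
D1 this gives
\begin{equation}\label{onestep}
|A|^{-1}\le\min\big(K_0^{-1},C_1b^i\big),\qquad |D^2f_i|\le CA^2 .
\end{equation}

(b) We show that the curves $\Gamma_w$ have uniformly bounded second derivatives.
(A similar computation for stable leaves appears in \cite{FHS}.) If $f_i$ maps
the graph of $y$ to the graph of $\tilde y$, then
$\tilde y(f_{i1}(x,y(x)))=f_{i2}(x,y(x))$. Differentiate twice, and use
(\ref{onestep}) and the identity $A(f_{i2y}-\tilde y'f_{i1y})=\det Df_i$. The
result is
\begin{equation}\label{curv}
|\tilde y''|\le J|A|^{-3}\,|y''|+C .
\end{equation}
Let $J_n$ and $A_n$ be the products of $J$ and of $A$ over $n$ consecutive steps.
The derivative of the corresponding composition sends $(1,y')$ to a vector with
first coordinate $A_n$. It also sends some $(v_1,v_2)\in K^s$ with
$|v_2|\ge K_0^n$ to $(0,1)$. Comparing areas,
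\[
|A_n|=J_n|v_2-y'v_1|\ge(1-\alpha^2)K_0^nJ_n .
\]
So $J_n|A_n|^{-3}\le CK_0^{-n}$. Iterating (\ref{curv}) from $\ell$, where
$y''=0$, we get $|y''|\le C$ on every $\Gamma_w$.

(c) By (b) and (\ref{onestep}), $|A'|\le4|D^2f_i|+|f_{i1y}y''|\le CA^2$ on
$\Gamma_w\cap E_i$. So the inverse branch $h:[0,1]\to I_w(i)$ of
$x\mapsto f_{i1}(x,y(x))$ satisfies
\[
|h'|\le\min\big(K_0^{-1},C_1b^i\big),\qquad |(\log|h'|)'|\le C .
\]
The interval $I_w(v)$ is the image of $[0,1]$ under a composition of $m$ such
branches, which bounds $\lambda_w(v)$. The density $\rho_w$ is proportional to
the derivative of a composition of $|w|$ such branches, so
$|(\log\rho_w)'|\le C\sum_{j\ge0}K_0^{-j}=:L$. As $\int\rho_w\,dx=1$, the bounds
on $\rho_w$ follow. Finally
$p(v|w)\ge e^{-L}\lambda_w(v)\ge e^{-L}/\max_{E_v}\|Df_v\|$.
\end{proof}

\item \textbf{Widths along two nearby curves.}

The next lemma is the only geometric comparison of different curves $\Gamma_w$
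that we need.

\begin{Lem}\label{widths}
There is a constant $M$ such that, if $w$ and $w'$ end with the same $r$ symbols,
then for all $m\ge0$
\[
\sum_{|v|=m}|\lambda_w(v)-\lambda_{w'}(v)|\le CM^mK_0^{-r/2}.
\]
\end{Lem}

\begin{proof}
Both $\Gamma_w$ and $\Gamma_{w'}$ lie in one strip $S_t$ with $|t|=r$, so their
vertical distance is at most $K_0^{-r}$. The lateral sides of $E_v$ are stable
curves. By (\ref{trans}), corresponding endpoints of $I_w(v)$ and $I_{w'}(v)$
differ by at most $CK_0^{-r}$. Thus the term with $v=i_1\ldots i_m$ is at most
$CK_0^{-r}$. By Lemma \ref{dist} it is also at most $\prod_jC_1b^{i_j}$. Take the
geometric mean of these two bounds and sum over $v$. This gives the claim with
$M=\sum_i(C_1b^i)^{1/2}$.
\end{proof}

\item \textbf{Dependence of the next symbol on the remote past.}

\begin{Prop}\label{average}
There is $0<\theta<1$ such that for all $k\ge0$
\[
e_k:=\sup_{w,w'}\ \sum_{|s|=k}p(s|w)\sum_i\big|p(i|ws)-p(i|w's)\big|
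\le C\theta^k .
\]
\end{Prop}

\begin{proof}
Split $s=tv$ with $|t|=k-m$ and $|v|=m$. Fix $t$, and write
$\lambda=\lambda_{wt}$, $\lambda'=\lambda_{w't}$. By Lemma \ref{dist},
$\log\rho_{wt}$ varies by at most $LK_0^{-m}$ on $I_{wt}(v)$. As
$p(i|wtv)=p(vi|wt)/p(v|wt)$, formula (\ref{pI}) gives
\[
\sum_i\Big|p(i|wtv)-\frac{\lambda(vi)}{\lambda(v)}\Big|\le CK_0^{-m},
\]
and likewise for $w'$ and $\lambda'$. Next, by the triangle inequality,
\[
\lambda(v)\sum_i\Big|\frac{\lambda(vi)}{\lambda(v)}
-\frac{\lambda'(vi)}{\lambda'(v)}\Big|
\le\sum_i|\lambda(vi)-\lambda'(vi)|+|\lambda(v)-\lambda'(v)| .
\]
Since $p(v|wt)\le e^L\lambda(v)$, these estimates and Lemma \ref{widths} yield
\[
\sum_{|v|=m}p(v|wt)\sum_i\big|p(i|wtv)-p(i|w'tv)\big|
\le CK_0^{-m}+CM^mK_0^{-(k-m)/2}.
\]
Average over $t$ with the weights $p(t|w)$, and take $m=\lfloor\tau k\rfloor$,
where $0<\tau<1$ is so small that $M^\tau<K_0^{(1-\tau)/2}$.
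\end{proof}

\end{enumerate}

\section{One-sided sequences. Proofs of Theorems \ref{main} and \ref{CLT}}

\begin{enumerate}

\item \textbf{Loss of memory.}

Let $\sigma$ be the shift on one-sided sequences $i_0i_1\ldots$, and let $P_w$ be
the probability measure which gives mass $p(v|w)$ to each cylinder $[v]$. For
$n\ge0$ let $\mathcal B_n$ be the algebra of sets determined by finitely many of
the coordinates $i_n,i_{n+1},\ldots$, and put
\[
\Delta_n=\sup_{w,w'}\ \sup_{B\in\mathcal B_n}|P_w(B)-P_{w'}(B)| .
\]
For $n<0$ put $\Delta_n=1$.

\begin{Prop}\label{memory}
There is $0<\eta_0<1$ such that $\Delta_n\le C\eta_0^n$.
\end{Prop}

\begin{proof}
We use two simple facts. First, if $|v|=k$, then $\sigma^k$ takes the conditional
measure $P_w(\,\cdot\,|v)$ on $[v]$ to $P_{wv}$. So for fixed $B\in\mathcal B_n$
\begin{equation}\label{osc}
\text{the numbers $P_w(B|v)$, for all $w$ and all $|v|=k$,
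differ by at most $\Delta_{n-k}$.}
\end{equation}
Second, the averages of a function with respect to two probability vectors
$(c_j)$, $(c_j')$ differ by at most its oscillation times
$\frac12\sum|c_j-c_j'|=1-\sum\min(c_j,c_j')$.

Put $\kappa=e^{-L}/4$. Using Proposition \ref{average}, fix $N$ with
$\sum_{k\ge N}e_k\le\kappa$. Using Lemmas \ref{dist} and \ref{widths}, fix
$r\ge1$ such that
\begin{equation}\label{overlap}
\sum_{|v|=N}\min\big(p(v|w),p(v|w')\big)
\ge e^{-L}\sum_{|v|=N}\min\big(\lambda_w(v),\lambda_{w'}(v)\big)\ge2\kappa
\end{equation}
whenever $w$ and $w'$ end with the same $r$ symbols.

(a) Take such $w,w'$, and $B\in\mathcal B_n$. We pass from $P_{w'}$ to $P_w$ one
symbol at a time by setting
\[
G_k=\sum_{|v|=k}p(v|w)\,P_{w'}(B|v).
\]
Then $G_0=P_{w'}(B)$, and $G_k=P_w(B)$ for large $k$. We have
\begin{align*}
G_N-G_0&=\sum_{|v|=N}\big(p(v|w)-p(v|w')\big)P_{w'}(B|v),\\
G_{k+1}-G_k&=\sum_{|v|=k}p(v|w)\sum_i\big(p(i|wv)-p(i|w'v)\big)P_{w'}(B|vi).
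\end{align*}
By (\ref{osc}), (\ref{overlap}) and the definition of $e_k$,
\begin{equation}\label{close}
|P_w(B)-P_{w'}(B)|\le(1-2\kappa)\Delta_{n-N}+\sum_{k\ge N}e_k\Delta_{n-k-1}.
\end{equation}

(b) Now let $w,w'$ be arbitrary, $n\ge r$ and $B\in\mathcal B_n$. Let $t$ be the
string of $r$ ones, and $q=q(t)>0$. Then $P_w(B)$ equals $qP_w(B|t)$ plus $1-q$
times an average of the numbers $P_w(B|v)$, $|v|=r$. The same holds for $w'$.
Compare the first terms by applying (\ref{close}) to $wt$ and $w't$, and compare
the second terms by (\ref{osc}). This gives
\[
\Delta_n\le(1-q)\Delta_{n-r}+q(1-2\kappa)\Delta_{n-r-N}
+q\sum_{k\ge N}e_k\Delta_{n-r-k-1}.
\]
The right side has the form $\sum_{j\ge1}\beta_j\Delta_{n-j}$, where
$\beta_j\ge0$, $\sum\beta_j\le1-q\kappa$ and $\beta_j=O(\theta^j)$. Choose
$\eta_0<1$ so close to $1$ that $\sum\beta_j\eta_0^{-j}\le1$. The bound
$\Delta_n\le\eta_0^{n-r}$ is trivial for $n\le r$, and follows for $n>r$ by
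induction.
\end{proof}

\item \textbf{The invariant measure.}

Let $P=P_\emptyset$, the distribution of the itinerary of a random point of
$\ell$. As $\sigma^j_*P=\sum_{|w|=j}p(w)P_w$, we have
$|\sigma_*^{n+j}P(B)-\sigma_*^nP_{w'}(B)|\le\Delta_n$ for every $w'$ and every
$B\in\mathcal B_0$, hence for every Borel set $B$. So $\sigma^n_*P$ converges in
total variation to an invariant probability measure $\nu$, and
\[
|P_w(\sigma^{-n}B)-\nu(B)|\le\Delta_n\qquad\text{for all $w$ and $B$.}
\]
For any cylinder $[v]$,
\[
\nu[v]=\lim_{j\to\infty}\sum_{|w|=j}p(wv),\qquad
\nu\big([v]\cap\sigma^{-|v|-n}B\big)
=\lim_{j\to\infty}\sum_{|w|=j}p(wv)P_{wv}(\sigma^{-n}B).
\]
Therefore $\nu[v]\ge q(v)>0$ and
$|\nu(\sigma^{-|v|-n}B\,|\,v)-\nu(B)|\le\Delta_n$.

Extend $\nu$ to an invariant measure on $\Sigma=\N^\Z$, and let $\Ex_k$ be the
conditional expectation given the coordinates $i_j$, $j<k$. The last inequality
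holds for strings $v$ of any length, so
\begin{equation}\label{mixing}
\Big\|\Ex_k\psi-\int\psi\,d\nu\Big\|_\infty\le2\Delta_n\|\psi\|_\infty
\qquad\text{if $\psi$ depends only on the $i_j$, $j\ge k+n$.}
\end{equation}
In particular $\nu$ is mixing.

\item \textbf{Return to the square.}

For $\omega=(i_j)\in\Sigma$ let $\pi(\omega)$ be the common point of the
rectangles $S_{i_{-k}\ldots i_{-1}}\cap E_{i_0\ldots i_{k-1}}$, $k\ge1$. By
(\ref{diam}) the map $\pi$ is continuous, and
$f_{i_0}(\pi\omega)=\pi(\sigma\omega)$.

If $z\in\ell$ has itinerary $i_0i_1\ldots$ and $n\ge k$, then $F^nz$ lies in
$S_{i_{n-k}\ldots i_{n-1}}\cap E_{i_n\ldots i_{n+k-1}}$. So (\ref{diam}) and the
convergence $\sigma^n_*P\to\nu$ show that
$\int_\ell\phi\circ F^n\,dx\to\int\phi\circ\pi\,d\nu$ for continuous $\phi$. By
the choice of $\ell$, the Ces\`aro means of these integrals tend to
$\int\phi\,d\mu$. Hence $\mu=\pi_*\nu$.

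The $x$-coordinate of $F^nz$, $z\in\ell$, has density
$\sum_{|w|=n}p(w)\rho_w\le e^L$, so $\mu$ gives no mass to the lateral sides of
$Q$. Thus almost surely $\pi\omega$ is not on a lateral side of $E_{i_0}$, and
$F\circ\pi=\pi\circ\sigma$ almost everywhere. From now on we regard functions on
$Q$ as functions on $\Sigma$.

\item \textbf{Proof of Theorem \ref{main}.}

By (\ref{diam}), for $\phi\in\mathcal H_\gamma$ there is a function $\phi_k$ of
$i_{-k},\ldots,i_{k-1}$ with
\begin{equation}\label{approx}
\|\phi_k\|_\infty\le\|\phi\|_\gamma,\qquad
\sup_\Sigma|\phi-\phi_k|\le C\|\phi\|_\gamma K_0^{-\gamma k}.
\end{equation}
Let $k=\lfloor n/3\rfloor$ and
$\tilde\psi=\Ex(\psi\circ F^k\mid\mathcal S)\circ F^{n-k}$. This function depends
only on the $i_j$ with $j\ge n-k\ge2k$. It is bounded by $\|\psi\|_\infty$, and
its $L^1$ distance from $\psi\circ F^n$ is $\epsilon_k(\psi)$. Hence
\[
|\Cov(\phi,\psi\circ F^n)|\le2\|\phi\|_\gamma\,\epsilon_k(\psi)
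+C\|\phi\|_\gamma\|\psi\|_\infty K_0^{-\gamma k}+|\Cov(\phi_k,\tilde\psi)| .
\]
By (\ref{mixing}) the last term is at most
$2\Delta_k\|\phi\|_\gamma\|\psi\|_\infty$. This proves (\ref{decay}) with
$\eta=\max(\eta_0,K_0^{-\gamma})^{1/3}$.

If $\psi$ is uniformly $\gamma$-H\"older along stable manifolds, then the values
of $\psi\circ\sigma^k$ at two sequences with the same $i_j$, $j\ge0$, differ by
$O(K_0^{-\gamma k})$. So $\epsilon_k(\psi)=O(\eta^n)$. \qed

\item \textbf{Proof of Theorem \ref{CLT}.}

(a) Let $n\ge0$. By (\ref{mixing}), and (\ref{approx}) with
$k=\lfloor n/2\rfloor$, we have $\|\Ex_0(\phi\circ\sigma^n)\|_\infty=O(\eta^n)$.
By (\ref{approx}) with $k=n$, we have
$\|\phi\circ\sigma^{-n}-\Ex_0(\phi\circ\sigma^{-n})\|_\infty=O(\eta^n)$. So
\[
\chi=\sum_{n\ge0}\Ex_0(\phi\circ\sigma^n)
-\sum_{n<0}\big(\phi\circ\sigma^n-\Ex_0(\phi\circ\sigma^n)\big)
\]
belongs to $L^\infty(\nu)$, and
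\[
\zeta:=\phi+\chi\circ\sigma-\chi=\sum_{n\in\Z}(\Ex_1-\Ex_0)(\phi\circ\sigma^n)
\]
satisfies $\Ex_1\zeta=\zeta$ and $\Ex_0\zeta=0$. Thus the $\zeta\circ\sigma^k$
form a stationary ergodic sequence of square integrable martingale differences.
For any such sequence, $n^{-1/2}\sum_{k<n}\zeta\circ\sigma^k$ converges in
distribution to the centered normal law with variance $\int\zeta^2d\nu$, see
\cite{Bill}. The Birkhoff sums of $\phi$ and $\zeta$ differ by at most
$2\|\chi\|_\infty$, so $\phi$ has the same limit law.

(b) Suppose the variance is zero. Then the Birkhoff sums of $\phi$ are bounded by
$2\|\chi\|_\infty$ almost everywhere. They are continuous and cylinders have
positive measure, so the bound holds on all of $\Sigma$. Hence $\phi$ has zero
sum over every periodic orbit, and in particular $\phi(\ldots111\ldots)=0$.

Let $\Sigma_0$ be the dense set of sequences with only finitely many symbols
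different from $1$. For $\omega\in\Sigma_0$ the series
$\sum_{n\in\Z}\phi(\sigma^n\omega)$ converges absolutely, by (\ref{approx}). The
periodic repetition of the block $i_{-k}\ldots i_{k-1}$ agrees with $\omega$ for
$|j|\le2k-O(1)$, so $\sum_{-k\le n<k}\phi(\sigma^n\omega)=O(kK_0^{-\gamma k})$.
Thus the series has sum zero, and on $\Sigma_0$ we can define
\[
u(\omega)=\sum_{n\ge0}\phi(\sigma^n\omega)=-\sum_{n<0}\phi(\sigma^n\omega).
\]
We claim that $|u(\omega)-u(\omega')|\le C\|\phi\|_\gamma|\pi\omega-\pi\omega'|^\gamma$.
If $\omega$ and $\omega'$ agree for $j\ge0$, this follows from the first series,
because the branches contract stable manifolds by $K_0^{-1}$. If they agree for
$j<0$, it follows in the same way from the second series. In general, pass through
the sequence with the future of $\omega$ and the past of $\omega'$, and use
(\ref{trans}).

So $u$ is a $\gamma$-H\"older function on $\pi(\Sigma_0)$, and it extends to a
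function in $\mathcal H_\gamma$. The identity $\phi=u-u\circ f_{i_0}$ holds at
$\pi\omega$ for $\omega\in\Sigma_0$, and by continuity for all $\omega\in\Sigma$.
The stable manifolds with $i_0=i$ cover almost all of $E_i$. By (\ref{trans}),
the points $\pi\omega$ with $i_0=i$ are therefore dense in $\Lambda\cap E_i$, and
$\phi=u-u\circ f_i$ on that set. \qed

\item \textbf{Concluding remarks.}

Condition H5 is used in \cite{JS} to make the heights of the admissible
rectangles small compared with their widths. In Lemma \ref{widths} the rectangles
which are too narrow for a useful comparison are simply estimated by their total
width. This is why H5 and the Cantor sets can be dispensed with.

Apart from Theorem \ref{SRB}, condition G3 enters only through the convergence of
$\sum_i\max_z\delta_z(E_i)^{1/2}$. The disjointness of the strips $S_i$ is not
used in the proofs.

\end{enumerate}

\end{document}
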